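\documentclass{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lem}[theorem]{Lemma.}
\newtheorem{prop}[theorem]{Proposition.}
\newtheorem{coro}[theorem]{Corollary.}
\theorembodyfont{\rmfamily}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\paragraph{Proof}}{\hfill$\square$\medskip}
\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Inf}{\mathrm{Inf}}\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Iso}{\mathrm{Iso}}\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\St}{\mathrm{St}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rad}{\mathrm{rad}\,}\newcommand{\spe}{\mathrm{sp}}
\newcommand{\calC}{\mathcal C}\newcommand{\calF}{\mathcal F}
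\newcommand{\calO}{\mathcal O}\newcommand{\calP}{\mathcal P}
\newcommand{\calZ}{\mathcal Z}\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ctimes}{{\mathbb C^\times}}
\newcommand{\tPi}{\widetilde\Pi}\newcommand{\bg}{\mathbf g}

\title{The Blocks of the Category of Fibered $p$-biset Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the blocks of the category of $A$-fibered $p$-biset functors over an algebraically closed field of characteristic different from $p$, for every fiber group $A$ of finite $p$-rank. In characteristic zero, each block is either the category of vector spaces or the module category of an infinite zigzag algebra, and we list the blocks of the second kind together with their simple objects. For $A=\ctimes$ there is exactly one. In positive characteristic, the set of blocks is an increasing union of sets of blocks of outer automorphism groups of marked free pro-$p$ groups.

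We also show that on all finite groups, in characteristic zero, the category of fibered biset functors has trivial center and so admits no decomposition.
\end{abstract}

\section{Introduction}

Bouc's biset functors \cite{B1} are the linear representations of a category whose objects are finite groups and whose morphisms encode induction, restriction, inflation and deflation. The $A$-fibered biset functors of Boltje and Co\c{s}kun \cite{BC} also carry an action of linear characters with values in an abelian group $A$. In both theories the simple objects are classified, but much less is known about their extensions.

For $p$-groups and coefficient rings $k$ in which $p$ is invertible, Bouc \cite{B2} split the category of biset functors into factors indexed by the atoric $p$-groups, those without a direct factor of order $p$. Co\c{s}kun and Muslumov \cite[Theorem 5.7]{CM} proved the fibered analogue
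\begin{equation}\label{eq:CM}
\calF_{p,k}^{\ctimes}\simeq\prod_{M\text{ atoric}}\widehat c_M\calF_{p,k}^{\ctimes}.
\end{equation}
Their theorem does not say whether the factors split further, and they leave the structure of the factors open.

In this paper we find the decomposition into indecomposable factors, which we call \emph{blocks}. Let $k$ be an algebraically closed field of characteristic $\ell\ne p$. Let $A$ be an abelian group whose subgroup $\{a\mid a^p=1\}$ has finite order $p^r$. This is exactly the condition for the morphism spaces to be finite dimensional. Ordinary biset functors have $r=0$, and $A=\ctimes$ has $r=1$. Put
\[
\Omega=\{\omega\in\ZZ_p^\times\mid a^\omega=a\text{ for all $p$-elements }a\in A\},
\]
and let $\widehat\Omega$ be the group of its continuous characters of finite order. Let $\calZ$ be the category of representations of the \emph{zigzag algebra}. Its objects are the graded vector spaces $\bigoplus_{j\ge0}V_j$ with operators $\partial^+,\partial^-$ of degrees $1,-1$ such that
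\[
(\partial^+)^2=(\partial^-)^2=\partial^+\partial^-+\partial^-\partial^+=0.
\]
We write $E_j=\FF_p^j$, and $\St_j$ for the Steinberg module of $\GL_j(\FF_p)$.

\medskip\noindent{\bf Theorem A.} {\it Suppose that $\ell=0$.
\begin{enumerate}
\item[(a)] If $r\ge2$, then $\calF_{p,k}^A$ is semisimple.
\item[(b)] If $r\le1$, then the non-semisimple blocks of $\calF_{p,k}^A$ are indexed by $\widehat\Omega$, and each is equivalent to $\calZ$. Every other block is equivalent to $k\text{\rm-Mod}$.
\item[(c)] The category $\calF_{p,k}^{\ctimes}$ has exactly one non-semisimple block. Its simple objects are the functors $S_{(E_j,1,1,[\St_j])}$ for $j\ge0$. All other simple functors are projective and injective.
\end{enumerate}}

Theorem \ref{thm:list} gives the simple objects of all the blocks in (b), including those for ordinary $p$-biset functors.

For positive characteristic, let $\Pi_N$ be the group of outer automorphisms of the free pro-$p$ group of rank $N$ that fix a certain marking by $r$ generators (see \ref{sec:Pi}). For $r=0$ it is the full outer automorphism group.

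\medskip\noindent{\bf Theorem B.} {\it Suppose that $\ell>0$. For every $N\ge\max(r,1)$ with $p^{N-1}\equiv1\pmod\ell$, there is a canonical injection from the set of $\ell$-blocks of $\Pi_N$ to the set of blocks of $\calF_{p,k}^A$. The images increase with $N$, and every block lies in one of them.}

\medskip
The injectivity means that one explicit finite group decides whether two given simple functors lie in the same block. For $\ell>0$ we do not determine the Morita types of the blocks, and we do not treat the general coefficient rings allowed in (\ref{eq:CM}).

Our last result shows that no such decomposition exists on all finite groups.

\medskip\noindent{\bf Theorem C.} {\it Let $k$ be any field of characteristic zero and $A$ any abelian group. The category of $A$-fibered biset functors over $k$ on all finite groups, or on all finite solvable groups, has center $k$. In particular it is indecomposable.}

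\medskip
Parts of the picture in Theorem A were known. The functor of class functions was decomposed in \cite[Chapter 7]{B1}, \cite[Section 11]{BC} and \cite{AC}. Its summands are the first simple objects of our non-semisimple blocks. The composition factors of the fibered Burnside functor on $p$-groups were found in \cite{CY} for cyclic $A$. The dimensions of the simple biset functors $S_{H,k}$, for $p$-groups $H$, were computed in \cite{B3}, where $1$ and $E_2$ appear as exceptional cases. Centers of Green biset functors are studied in \cite{BR}.

Our method uses the deformation of the fibered biset category due to Barker and \"O\u{g}\"ut \cite{BO1}, which builds on Boltje and Danz \cite{BD}. For generic semisimplicity results see \cite{BO2,O}. The interpolation of permutation modules and the diagonal trace form in Section \ref{sec:T} are adapted from Knop's tensor envelopes \cite{K}. Lifting indecomposable objects to $k[[t]]$ is the technique of Comes and Ostrik \cite{CO}, who found zigzag blocks in Deligne's category $\underline{\mathrm{Rep}}(S_t)$. The key observation here is that for $p$-groups each diagonal entry of the trace form has at most a simple zero at the undeformed point. A lattice count, in the spirit of blocks of defect one, then forces the zigzag shape.

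\section{Preliminaries}

Until Section \ref{sec:all}, $k$, $A$ and $r$ are as in Theorems A and B, and the objects of the fibered biset category $\calC$ are the finite $p$-groups. We put $\calF=\calF_{p,k}^A$, $U^*=\Hom(U,A)$ and $\nu(U)=\log_p|U|$. The Frattini series is written $\Phi^c(U)$.

\begin{nothing}{\bf Fibered bisets and their deformation.}
We follow \cite[Sections 1 and 2]{BC}. The space $\Hom_\calC(H,G)=kB^A(G\times H)$ has a basis of elements $[U,\phi]$, indexed by the conjugacy classes of pairs with $U\le G\times H$ and $\phi\in U^*$. We write $p_i(U)$ for the projections, $k_i(U)$ for the intersections with the two factors, and $\phi_1\times\phi_2^{-1}$ for the restriction of $\phi$ to $k_1(U)\times k_2(U)$. The triples $(p_i(U),k_i(U),\phi_i)$, for $i=1,2$, are the left and right invariants of $(U,\phi)$. For $\lambda\in G^*$ put $\Tw_\lambda=[\Delta(G),\lambda]$.

The category $\calC_s$ over $k[s^{\pm1}]$ has the same objects and bases, with composition
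\begin{equation}\label{eq:mackey}
[U,\phi]\circ[V,\psi]=\sum_y s^{\nu(W_y)}\,[U*{}^{(y,1)}V,\ \phi*{}^{(y,1)}\psi].
\end{equation}
Here $W_y=k_2(U)\cap{}^yk_1(V)$, and $y$ runs over representatives of those double cosets in $p_2(U)\backslash H/p_1(V)$ for which $\phi_2$ and ${}^y\psi_1$ agree on $W_y$. This composition is associative over $\mathbb Q[s^{\pm1}]$ by \cite[Theorem 5.1]{BO1}, hence over $\ZZ[s^{\pm1}]$. Setting $s=1$ gives $\calC$.
\end{nothing}

\begin{nothing}{\bf Blocks.}
Let $\calP_k$ be obtained from $\calC$ by adjoining finite direct sums and images of idempotents. It is a Krull--Schmidt category, and every functor in $\calF$ extends to it. For an indecomposable object $X$ there is a unique simple functor $S_X$ with $S_X(X)\ne0$, and $X\mapsto S_X$ is a bijection on isomorphism classes.

Consider the equivalence relation on indecomposable objects generated by $\Hom(X,X')\ne0$. The category $\calF$ is the product of the categories of functors on the equivalence classes. These factors are indecomposable, because a central idempotent acts by the same scalar on the source and the target of a nonzero morphism between indecomposable objects. So they are the blocks of $\calF$.
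\end{nothing}

\begin{nothing}{\bf Markings and species.}\label{sec:species}
Only the $p$-elements of $A$ matter, so we assume that $A=A_1\times\dots\times A_r$, with $A_i$ a cyclic or Pr\"ufer group of order $p^{n_i}$, where $1\le n_i\le\infty$. Fix $\iota_i\colon A\to A_i\hookrightarrow k^\times$. Put $U_{[i]}=U'U^{p^{n_i}}\le\Phi(U)$, with $U^{p^\infty}=1$. A \emph{marking} of $U$ is an element $u=(u_i)$ of $\prod_{i=1}^rU/U_{[i]}$. The formula $\langle\phi,u\rangle=\prod_i\iota_i(\phi(u_i))$ identifies the markings with the characters of $U^*$. Put
\[
d(U,u)=\dim_{\FF_p}U/\langle\Phi(U),u_1,\dots,u_r\rangle.
\]

Let $X$ be an $A$-fibered $D$-set. We write $\bar x$ for the $A$-orbit of $x\in X$, and $\phi_x$ for the character by which the stabilizer of $\bar x$ acts on $\bar x$. The \emph{species} of $X$ at a marked subgroup $(U,u)$ of $D$ is
\[
\spe_{U,u}[X]=\sum_{\bar x\text{ fixed by }U}\langle\phi_x|_U,u\rangle.
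\]
The species identify $kB^A(D)$ with the space of functions on the conjugacy classes of marked subgroups of $D$ (compare \cite{D}). Indeed, their matrix is block triangular with respect to inclusion of subgroups. The block at $U$ is the Fourier transform of $U^*$ followed by the norm map of the $p$-group $N_D(U)/U$, so it is invertible.
\end{nothing}

\section{Class functions on tuples}\label{sec:T}

In this section we represent specializations of $\calC_s$ on permutation modules, and use this to diagonalize a trace form. Let $N\ge\max(r,1)$.

\begin{nothing}{\bf The groups $\Pi_N$.}\label{sec:Pi}
Let $F_N$ be the free pro-$p$ group on $x_1,\dots,x_N$, marked by $x_1,\dots,x_r$. Let $\tPi_N$ be the group of its continuous automorphisms that fix the marking, and let $\Pi_N=\tPi_N/\mathrm{Inn}(F_N)$. For $r\le1$ we have $\Pi_1=\Omega$. Define the finite groups $\tPi_{N,c}$ and $\Pi_{N,c}$ in the same way from $F_{N,c}=F_N/\Phi^c(F_N)$, for $c\ge1$. By the next lemma they are quotients of $\tPi_N$.

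A \emph{$\Pi_N$-module} will mean a finite-dimensional module inflated from some $\Pi_{N,c}$. The kernels of the maps $\Pi_{N,c+1}\to\Pi_{N,c}$ and $\tPi_{N,c}\to\Pi_{N,c}$ are $p$-groups. So under inflation a block stays a block, with the same modules. The \emph{blocks of $\Pi_N$} are the blocks of all the $\Pi_{N,c}$, identified in this way.

We identify $\Hom(F_N,D)$ with $D^N$. The image of $f\in D^N$ is marked by $f(x_1),\dots,f(x_r)$, and we write $\spe_f$ for the species at this marked image. A marked subgroup $(U,u)$ arises from some $f$ if and only if $d(U,u)\le N-r$.
\end{nothing}

The following is a marked form of Gasch\"utz's lemma.

\begin{lem}\label{lem:gaschutz}
Two elements $f,f'\in D^N$ have the same marked image if and only if $f'=f\sigma$ for some $\sigma\in\tPi_N$.
\end{lem}

\begin{proof}
Only the forward implication needs proof. Let $(U,u)$ be the common marked image. For $i\le r$, the map $f$ sends $(F_N)_{[i]}$ onto $U_{[i]}$. So there is $y_i\in x_i(F_N)_{[i]}$ with $f(y_i)=f'(x_i)$.

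Both $f$ and $f'$ induce surjective linear maps
\[
F_N/\langle\Phi(F_N),x_1,\dots,x_r\rangle\longrightarrow U/\langle\Phi(U),u_1,\dots,u_r\rangle.
\]
These differ by an automorphism of the source, and $\ker f$ maps onto the kernel of the first. Hence we can choose $y_i\in f^{-1}(f'(x_i))$, for $i>r$, whose images form a basis of the source. Then $y_1,\dots,y_N$ generate $F_N$, and $\sigma\colon x_i\mapsto y_i$ is as required.
\end{proof}

Let $T_N(G)$ be the space of functions $G^N\to k$ that are invariant under simultaneous conjugation. It is a $\Pi_N$-module by $(\sigma v)(f)=v(f\sigma)$. For $a\in kB^A(G\times H)$, define $T_N(a)\colon T_N(H)\to T_N(G)$ by
\begin{equation}\label{eq:T}
(T_N(a)v)(f)=\frac1{|H|}\sum_{f'\in H^N}\spe_{(f,f')}(a)\,v(f').
\end{equation}

\begin{prop}\label{prop:T}
$T_N$ is a full functor from $\calC_s$, specialized at $s=p^{N-1}$, to $\Pi_N$-modules. It annihilates $a$ if and only if $\spe_{U,u}(a)=0$ whenever $d(U,u)\le N-r$. In particular it is injective on $\Hom(H,G)$ if $N\ge r+\nu(G\times H)$.
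\end{prop}

\begin{proof}
The species of $\id_G$ at $(f,f')$ is the number of elements conjugating $f'$ to $f$, so $T_N(\id_G)=\id$.

Let $X$ and $Y$ be fibered $(G,H)$- and $(H,K)$-bisets. Expand
\[
\frac1{|H|}\sum_{f'\in H^N}\spe_{(f,f')}[X]\,\spe_{(f',f'')}[Y]
\]
as a sum over the triples $(\bar x,\bar y,f')$ such that $(f,f')$ fixes $\bar x$ and $(f',f'')$ fixes $\bar y$. Fix $(\bar x,\bar y)$, let $W$ be its stabilizer in $H$, and put $\theta(w)=\phi_x(1,w)\phi_y(w,1)$ for $w\in W$. A suitable $f'$ exists exactly when $(f,f'')$ fixes the $H$-orbit of $(\bar x,\bar y)$, and then the suitable $f'$ form a coset of $W^N$.

The $\iota_i$ have trivial common kernel, so the sum over this coset vanishes unless $\theta=1$. This is the condition for $(x,y)$ to define an element $x\otimes y$ of $X\otimes_{AH}Y$. When it holds, the sum is $|W|^N$ times the contribution of $x\otimes y$ to $\spe_{(f,f'')}[X\otimes_{AH}Y]$. The $H$-orbit has $|H:W|$ elements, so this contribution is counted with weight $|W|^{N-1}=s^{\nu(W)}$. This agrees with (\ref{eq:mackey}), and $T_N$ is a functor.

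Every linear map $T_N(H)\to T_N(G)$ is given, as in (\ref{eq:T}), by a unique conjugation invariant function on $(G\times H)^N$. The map is equivariant if and only if this function is $\Pi_N$-invariant. By Lemma \ref{lem:gaschutz}, this means that it depends only on the class of the marked image. Now \ref{sec:species} gives fullness and the description of the kernel.
\end{proof}

We call $N$ \emph{admissible} if $N\ge\max(r,1)$ and $p^{N-1}=1$ in $k$. In that case $T_N$ is a full functor on $\calP_k$.

\begin{coro}\label{cor:T}
Let $N$ be admissible and let $X,X'$ be indecomposable in $\calP_k$. Then $T_N(X)$ is zero or indecomposable, and $T_N(X)\cong T_N(X')\ne0$ implies $X\cong X'$. Every indecomposable projective $k\Pi_{N,c}$-module is $T_N(X)$ for an indecomposable summand $X$ of $F_{N,c}$.
\end{coro}

\begin{proof}
The first two assertions follow from fullness, since $\End(X)$ is local. The group $\Pi_{N,c}$ acts freely on the orbit of the class of the projection $F_N\to F_{N,c}$. So $k\Pi_{N,c}$ is a summand of $T_N(F_{N,c})$, and the Krull--Schmidt theorem gives the last assertion.
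\end{proof}

\begin{nothing}{\bf The trace.}\label{sec:trace}
Suppose that $\ell=0$. Define
\begin{equation}\label{eq:w}
w(U,u)=\frac{(ps)^{\nu(U)}}{|U^*|}\prod_{i=0}^{d(U,u)-1}\bigl(1-p^{i+r-1}s^{-1}\bigr).
\end{equation}
At $s=p^{N-1}$ this is the number of generating $N$-tuples of $U$ with marking $u$. Indeed, $|U|^N/|U^*|$ tuples have marking $u$, and the product is the probability that $N-r$ vectors span a space of dimension $d(U,u)$.

For $a\in\End_{\calC_s}(G)$ put $\tau(a)=|G|^{-1}\sum w(U,u)\,\spe_{\Delta(U,u)}(a)$, summed over the marked subgroups of $G$. By (\ref{eq:T}), $\tau(a)$ specializes to $\tr\,T_N(a)$ at $s=p^{N-1}$. For $a\colon H\to G$ and $b\colon G\to H$ we have
\begin{equation}\label{eq:form}
\tau(ab)=\frac1{|G||H|}\sum_{(U,u)}w(U,u)\,\spe_{U,u}(a)\,\spe_{(U,u)^\circ}(b).
\end{equation}
Here $(U,u)$ runs over the marked subgroups of $G\times H$, and $\circ$ exchanges the two factors. Indeed, both sides are Laurent polynomials in $s$, and both specialize to $\tr(T_N(a)T_N(b))$ for every $N$. In particular $\tau(ab)=\tau(ba)$.
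\end{nothing}

\section{Indecomposable objects of the deformed category}

In this section $\ell=0$. Put $\calO=k[[t]]$, $\KK=k((t))$ and $s=1+t$. Define $\calP_\calO$ and $\calP_\KK$ from $\calC_s$ in the same way as $\calP_k$ from $\calC$. The trace $\tau$ extends to both. Since $\calO$ is complete, $\calP_\calO$ is a Krull--Schmidt category, and reduction modulo $t$ identifies its indecomposable objects with those of $\calP_k$. Unless stated otherwise, objects and morphisms are taken in $\calP_\calO$.

\begin{lem}\label{lem:dual}
Let $a\in\KK\otimes\Hom(Y,Y')$ satisfy $\tau(ab)\in\calO$ for all $b\in\Hom(Y',Y)$. Then $ta\in\Hom(Y,Y')$. If $r\ge2$, then $a\in\Hom(Y,Y')$.
\end{lem}

\begin{proof}
We may assume that $Y$ and $Y'$ are groups. In the coordinates given by the species, the pairing (\ref{eq:form}) is diagonal, and its entries are unit multiples of the $w(U,u)$. A factor of (\ref{eq:w}) vanishes at $t=0$ only if $i+r=1$, and then it has a simple zero.
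\end{proof}

\begin{nothing}{\bf Levels.}\label{sec:levels}
The \emph{level} of $[U,\phi]$ is $|p_1(U):k_1(U)|=|p_2(U):k_2(U)|$. By (\ref{eq:mackey}), the basis elements of level at most $n$ span an ideal $J_n$. Define $J_{<n}$ similarly. These ideals extend to $\calP_\calO$ and $\calP_\KK$, and every $\Hom(Y,Y')/J_n$ is $\calO$-free. The level of an object is the least $n$ such that its identity lies in $J_n$.

Consider the triples $\bg=(G,K,\kappa)$ with $K\unlhd G$ and $\kappa\in K^*$ invariant under $G$. Put
\[
e_\bg=s^{-\nu(K)}\bigl[\{(x,y)\mid xK=yK\},\ (x,y)\mapsto\kappa(y^{-1}x)\bigr].
\]
This is an idempotent of $\End(G)$. Its image $[\bg]$ has level $|G:K|$. The following facts come directly from (\ref{eq:mackey}), as in \cite[Sections 4--6]{BC} for $s=1$.
\begin{enumerate}
\item[(i)] If $[U,\phi]$ has left invariants $\bg$, then it factors through $[\bg]$. Hence every morphism in $J_n$ is a sum of morphisms that factor through indecomposable objects of level at most $n$.
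\item[(ii)] If $[\bg]$ and $[\bg']$ have level $n$, then $\Hom([\bg'],[\bg])/J_{<n}$ has as a basis the $[U,\phi]$ with left invariants $\bg$ and right invariants $\bg'$. Each of them is an isomorphism, and its inverse is a multiple of the opposite biset.
\item[(iii)] For $\bg=\bg'$, these basis elements, multiplied by $s^{-\nu(K)}$, form a finite group $\Gamma_\bg$. Thus $\End([\bg])=\calO\Gamma_\bg\oplus J_{<n}$.
\end{enumerate}
For $\bg=(G,1,1)$ we have $\Gamma_\bg=G^*\rtimes\Out(G)$. If $V$ is a simple module for this group, we write $S_{G,V}$ for the simple functor with value $V$ at $G$. It is $S_{(G,1,1,[V])}$ in the notation of \cite{BC}.
\end{nothing}

\begin{lem}\label{lem:tri}
Let $X$ and $X'$ be indecomposable of level $n$. Then $\Hom(X,X')/J_{<n}$ is free of rank one if $X\cong X'$, and is zero otherwise.
\end{lem}

\begin{proof}
By (i), and since $\End(X)$ is local, $X$ is a summand of some $[\bg]$ of level $n$. The same holds for $X'$. By (ii), either the quotient is zero or we may use the same triple for both. So let $X$ and $X'$ be summands of the images of primitive idempotents $i,i'\in k\Gamma_\bg$.

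Since $i\calO\Gamma_\bg i=\calO i$, the image of $i$ has exactly one indecomposable summand of level $n$, and likewise for $i'$. Therefore $\Hom(X,X')/J_{<n}\cong i'\calO\Gamma_\bg i$. This is zero unless $i$ and $i'$ are conjugate. If they are, it has rank one and $X\cong X'$.
\end{proof}

\begin{prop}\label{prop:generic}
The category $\calP_\KK$ is split semisimple. Its simple objects $L_X$ are indexed by the indecomposable objects $X$ of $\calP_\calO$, in such a way that $X_\KK$ is the direct sum of $L_X$ and of objects $L_Z$ with $Z$ of smaller level.
\end{prop}

\begin{proof}
Let $Y$ be a direct sum of groups. Its endomorphism algebra over $k[s^{\pm1}]$ is free of finite rank. At $s=p^{N-1}$, for large $N$, this algebra becomes $\End_{\Pi_N}(T_N(Y))$, which is semisimple. So the discriminant of its regular trace form is nonzero, and $\End(Y_\KK)$ is semisimple.

Let $X$ be indecomposable of level $n$. By Lemma \ref{lem:tri}, $\End(X_\KK)/J_{<n}=\KK$. So $X_\KK$ has exactly one simple summand $L_X$ of level $n$. It has multiplicity one, and $\End(L_X)=\KK$. By (i), every other simple summand occurs in $Z_\KK$ for some $Z$ of smaller level, and we conclude by induction. The $L_X$ are pairwise non-isomorphic, again by Lemma \ref{lem:tri}.
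\end{proof}

Put $\delta_Z=\tau(\id_{L_Z})$. It is nonzero because (\ref{eq:form}) is nondegenerate. It lies in $\calO$ by induction on the level, because $\tau(\id_Z)\in\calO$. If $L_Z$ has multiplicity $m_Z$ in $Y_\KK$, then
\[
\End(Y_\KK)=\prod_Z\mathrm{Mat}_{m_Z}(\KK)\quad\text{and}\quad\tau=\sum_Z\delta_Z\tr_Z.
\]
We write $\epsilon_Z$ for the projection onto the $L_Z$-isotypic part.

\begin{prop}\label{prop:types}
Every indecomposable object $X$ is of exactly one of the following kinds.
\begin{enumerate}
\item[(a)] \emph{Isolated:} $\delta_X\in t\calO$, $X_\KK=L_X$, and $L_X$ occurs in no other indecomposable object.
\item[(b)] \emph{A root:} $\delta_X$ is a unit and $X_\KK=L_X$.
\item[(c)] \emph{An edge:} $\delta_X$ is a unit, $\tau(\id_X)\in t\calO$, and $X_\KK=L_X\oplus L_{X^-}$ for some $X^-$ of smaller level. Moreover $\End(X)=\{(a,b)\in\calO^2\mid a\equiv b\bmod t\}$.
\end{enumerate}
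\end{prop}

\begin{proof}
Suppose that $\delta_Z\in t\calO$. For any object $Y$ and any $b\in\End(Y)$, we have $\tau(\delta_Z^{-1}\epsilon_Zb)=\tr_Z(b)\in\calO$. By Lemma \ref{lem:dual}, $t\delta_Z^{-1}\epsilon_Z\in\End(Y)$, and hence $\epsilon_Z\in\End(Y)$. So an indecomposable object containing $L_Z$ is isotypic, and it must be $Z$. Thus $Z$ is isolated.

Now let $\delta_X$ be a unit. By the first paragraph, $\delta_Z$ is a unit for every constituent $L_Z$ of $X_\KK$. Put $\Lambda=\End(X)$. Choosing $\Lambda$-stable lattices gives
\[
\Lambda\subseteq\Sigma=\prod_Z\mathrm{Mat}_{m_Z}(\calO).
\]
Write $\#$ for the dual lattice with respect to $\tau$. Then $\Sigma^\#=\Sigma$, so Lemma \ref{lem:dual} gives
\[
\Lambda\subseteq\Sigma\subseteq\Lambda^\#\subseteq t^{-1}\Lambda.
\]
In particular $t\Sigma\subseteq\Lambda$. Put $m=\sum m_Z^2$ and $a=\dim_k\Lambda/t\Sigma$. Both $\Sigma/\Lambda$ and $\Lambda^\#/\Sigma$ have length $m-a$.

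The elements of $\rad\Lambda$ are nilpotent modulo $t\Sigma$, so $\tau(\rad\Lambda)\subseteq t\calO$. Hence $t^{-1}\rad\Lambda\subseteq\Lambda^\#$. As $\Lambda/\rad\Lambda=k$, the length of $\Lambda^\#/\Lambda$ is $m$ if $\tau(\id_X)\in t\calO$, and is $m-1$ otherwise. Accordingly $2a=m$ or $2a=m+1$.

On the other hand, the image of $\rad\Lambda$ in each $\mathrm{Mat}_{m_Z}(k)$ is nilpotent, so it is strictly triangular in a suitable basis. Thus $a\le1+\sum\binom{m_Z}2$, that is,
\[
2a\le2+m-\sum m_Z.
\]
If $\tau(\id_X)$ is a unit, this gives $\sum m_Z=1$, and $X$ is a root. Otherwise it gives $\sum m_Z\le2$, and equality holds because $\delta_X$ is a unit. Then $m=2$ and $a=1$, which is (c).
\end{proof}

\begin{prop}\label{prop:chains}
Let $X\not\cong X'$ be indecomposable objects with a common constituent $L_Z$.
\begin{enumerate}
\item[(a)] The modules $\Hom(X,X')$ and $\Hom(X',X)$ have rank one. They have generators $f$ and $g$ such that $gf=t\epsilon_Z$ and $fg=t\epsilon_Z$.
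\item[(b)] One of $X$ and $X'$ is isomorphic to $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Proposition \ref{prop:types}, $L_Z$ is the only common constituent, it has multiplicity one in both objects, and $\delta_Z$ is a unit. So both modules have rank one. Any generators satisfy $gf=c\epsilon_Z$ and $fg=c\epsilon_Z$ for some $c\in\calO$. Since $X\not\cong X'$, we have $c\in t\calO$. If $c\in t^2\calO$, then Lemma \ref{lem:dual}, applied to $t^{-2}f$, gives $t^{-1}f\in\Hom(X,X')$, which is absurd. So we can rescale $g$ to get $c=t$.

(b) Suppose not, and let $n$ be the level of $Z$. Over $\KK$ the morphism $f$ factors through $L_Z$. Since $\Hom(X,X')/J_n$ is free, $f$ lies in $J_n$. So $f$ is a sum of morphisms factoring through indecomposable objects of level at most $n$. Such an object contributes only if it contains $L_Z$, and then it is $Z$. Thus $f$ factors through $Z$, and so does $g$. Applying (a) to the pairs $(Z,X)$ and $(Z,X')$ gives $gf\in t^2\calO\epsilon_Z$, a contradiction.
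\end{proof}

\section{Decomposing $\calF_{p,k}^A$ when $\ell=0$}

We keep the notation of the previous section.

\begin{nothing}{\bf Chains.}\label{sec:chains}
An isolated object forms a block equivalent to $k$-Mod. Starting from an edge and iterating $X\mapsto X^-$, we reach a root. By Proposition \ref{prop:chains}(b), the map $X\mapsto X^-$ is injective. So each remaining block is a finite or infinite chain
\[
X_0,X_1,X_2,\dots,\qquad X_0\text{ a root},\quad X_j^-=X_{j-1}.
\]
We write $L_j$ for $L_{X_j}$.

Suppose that $r\ge2$. If $X$ is isolated or an edge, then $\tau(\End(X))\subseteq t\calO$. Lemma \ref{lem:dual} would then give $t^{-1}\id_X\in\End(X)$, which is false. So every indecomposable object is a root, and $\calF$ is semisimple. This proves Theorem A(a).

From now on $r\le1$, so that $N=1$ is admissible. By \ref{sec:trace}, $\tau(\id_X)\equiv\dim T_1(X)$ modulo $t$. So $X$ is a root if and only if $T_1(X)\ne0$. By Corollary \ref{cor:T}, for each $\chi\in\widehat\Omega$ there is a unique root $X_0^\chi$ with $T_1(X_0^\chi)\cong\chi^{-1}$, and there are no other roots. We write $X_j^\chi$ for the members of its chain and $S_j^\chi$ for the corresponding simple functors. Thus $S_0^\chi(G)$ is the space of class functions on $G$ with $v(g^\omega)=\chi(\omega)^{-1}v(g)$ for all $\omega\in\Omega$.
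\end{nothing}

It remains to show that the chains are infinite. We do so by constructing their members.

\begin{lem}\label{lem:step}
Suppose that $j\ge1$ and that a chain contains $X_0,\dots,X_{j-1}$. Let $Y$ be an object with $T_1(Y)=0$. Assume that $Y_\KK$ contains $L_{j-1}$ and, if $j\ge2$, does not contain $L_{j-2}$. Then $X_j$ exists and is a summand of $Y$.
\end{lem}

\begin{proof}
Some indecomposable summand of $Y$ contains $L_{j-1}$. The hypotheses exclude $X_{j-1}$, so it is an edge $X$ with $X^-=X_{j-1}$.
\end{proof}

\begin{nothing}{\bf Some idempotents.}
Let $(H,u)$ be a marked abelian group, written additively. Take the element of $kB^A(H)$ whose species is $1$ at $(H,u)$ and $0$ elsewhere. Let $\eta_{H,u}\in\End(H)$ be its image under $[W,\lambda]\mapsto[\Delta(W),\lambda]$. Then
\begin{equation}\label{eq:eta}
\eta_{H,u}\equiv\frac1{|H^*|}\sum_{\lambda\in H^*}\langle\lambda,u\rangle^{-1}\Tw_\lambda\pmod{J_{<|H|}}.
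\end{equation}
Formula (\ref{eq:T}) shows that $T_N(\eta_{H,u})$ is multiplication by the indicator function of the surjections $F_N\to H$ with marking $u$. It also gives
\begin{align*}
(T_N(\Iso(\alpha))v)(f)&=v(\alpha^{-1}f),\\
(T_N(e_{(H,K,\kappa)})v)(f)&=|K|^{-N}\sum_{\zeta\in K^N}\langle\kappa,\zeta\rangle^{-1}v(f+\zeta),
\end{align*}
where $\langle\kappa,\zeta\rangle$ is the value of $\kappa$ on the marking given by $\zeta$.

Identities in $\calC_s$ can be checked after applying $T_N$ for all large $N$. If $Y$ and $Y'$ are images of idempotents of $\calC_s$, then $\Hom(Y,Y')$ is already defined, and projective, over $k[s^{\pm1}]$. Hence
\begin{equation}\label{eq:rank}
\mathrm{rank}\,\Hom(Y,Y')=\dim\Hom_{\Pi_N}(T_N(Y),T_N(Y'))\quad\text{for large }N.
\end{equation}

Let $\rho_\lambda$ be the unipotent module of $\GL_j(\FF_p)$ attached to a partition $\lambda$ of $j$. Thus $\rho_{(j)}=k$ and $\rho_{(1^j)}=\St_j$. Let $i_\lambda$ be a primitive idempotent for $\rho_\lambda$. Applying $i_\lambda$ to the space of functions on the surjections $\FF_p^n\to E_j$ gives the Harish-Chandra induced $\GL_n(\FF_p)$-module $\rho_\lambda\times k$. For $n\ge2j$, Pieri's rule (see \cite{G}) gives
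\begin{equation}\label{eq:pieri}
\rho_\lambda\times k\cong\bigoplus_{\mu\prec\lambda}\rho_{(n-|\mu|,\mu)},
\end{equation}
where $\mu\prec\lambda$ means $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. In particular, $I_j=\St_j\times k$ is trivial for $j=0$, and is $\rho_{(n-j,1^j)}\oplus\rho_{(n-j+1,1^{j-1})}$ for $j\ge1$.
\end{nothing}

\begin{nothing}{\bf The objects $Y_j^\chi$.}
Let $\chi\in\widehat\Omega$, with $\chi\ne1$ if $r=0$. Put $n=n_1$ if $r=1$, and $n=0$ if $r=0$. If $\chi=1$, put $C=K=0$. Otherwise let $m$ be least such that $\chi$ factors through the image of $\Omega$ in $(\ZZ/p^m)^\times$. Then $m>n$. Put $C=\ZZ/p^m$, and let $K$ be its subgroup of order $p^n$. In both cases let $\Omega_C$ be the image of $\Omega$ in $\Aut(C)$.

Let $H_j=C\times E_j$, with the marking $u=(1,0)$ if $r=1$. Let $B_j$ be the group of automorphisms of $H_j$ that fix the marking and stabilize $E_j$. It is $\Omega_C\times\GL_j(\FF_p)$ if $r=1$, and an extension of this group by $\Hom(C,E_j)$ if $r=0$. Let $i_j\in kB_j$ be a primitive idempotent for $\chi\otimes\St_j$, and put $\pi=\sum_{\kappa\in K^*}e_{(H_j,K,\kappa)}$.

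The operator $T_N(\pi)$ averages over the translations by those $\zeta\colon F_N\to K$ with $\zeta(x_1)=0$. Since $K\le\Phi(H_j)$, these translations preserve surjectivity and the marking. Hence $\eta_{H_j,u}$, $i_j$ and $\pi$ are commuting idempotents. Let $Y_j^\chi$ be the image of their product.
\end{nothing}

\begin{theorem}\label{thm:list}
Let $r\le1$. Every chain is infinite, and its members are as follows.
\begin{enumerate}
\item[(a)] If $r=1$ or $\chi\ne1$, then $X_j^\chi\cong Y_j^\chi$ for all $j\ge0$.
\item[(b)] If $r=1$, then $S_j^1=S_{E_j,\St_j}$. If $r=0$ and $\chi\ne1$, then $S_j^\chi=S_{H_j,W_j}$, where $W_j=\Ind_{B_j}^{\Aut(H_j)}(\chi\otimes\St_j)$.
\item[(c)] If $r=0$, then $S_0^1=S_{1,k}$, and $S_j^1=S_{E_{j+1},\rho_{(2,1^{j-1})}}$ for $j\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write $Y_j=Y_j^\chi$ and $\bar F=F_N/\Phi(F_N)$. Let $\mathcal S$ be the set of surjections $f\colon F_N\to C$, subject to $f(x_1)\equiv1\bmod p^n$ if $r=1$. Declare $f$ equivalent to $\omega f+\zeta$, for $\omega\in\Omega_C$ and $\zeta\colon F_N\to K$ with $\zeta(x_1)=0$. Put $V_f=\bar F/\langle x_1\rangle$ if $r=1$, and $V_f=\ker(\bar F\to C/pC)$ if $r=0$. This space has dimension $N-1$.

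The surjections $F_N\to H_j$ with marking $u$, taken modulo $\Hom(C,E_j)$ if $r=0$, correspond to the pairs consisting of $f\in\mathcal S$ and a surjection $V_f\to E_j$. The group $\Pi_N$ is transitive on $\mathcal S$ by Lemma \ref{lem:gaschutz}. Let $\Pi_f$ be the stabilizer of the class of $f$. It maps onto $\GL(V_f)$. It also has a character $\theta_f$, given by $\theta_f(\sigma)=\chi(\omega)^{-1}$ when $f\sigma=\omega f+\zeta$. Therefore, for large $N$,
\[
T_N(Y_j)\cong\Ind_{\Pi_f}^{\Pi_N}(\theta_f\otimes I_j).
\]
We claim that
\begin{equation}\label{eq:claim}
\mathrm{rank}\,\Hom(Y_i,Y_j)=\dim\Hom_{\GL_{N-1}(\FF_p)}(I_i,I_j).
\end{equation}
We use (\ref{eq:rank}). If $\chi=1$, then $\mathcal S$ is a point and the claim is clear. If $m=1$, then $r=0$ and the induction is Harish-Chandra induction from $\GL_1\times\GL_{N-1}$. As $\chi\ne1$, it sends distinct unipotent simple modules of $\GL_{N-1}(\FF_p)$ to distinct simple modules \cite{G}, and the claim follows.

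Let $m\ge2$ and put $\omega_0=1+p^{m-1}$. Then $\omega_0\in\Omega_C$ and $\chi(\omega_0)\ne1$. Let $f'\in\mathcal S$ be inequivalent to $f$. By Mackey's formula, it suffices to find $\sigma\in\Pi_f\cap\Pi_{f'}$ that acts trivially on $V_f$ and $V_{f'}$ and has $\theta_f(\sigma)\ne\theta_{f'}(\sigma)$. In the choices below, $\sigma$ fixes the generators that are not mentioned.
\begin{itemize}
\item Let $r=1$. We may assume that $f(x_1)=f'(x_1)=1$. The image of $f'-f$ is not contained in $K$, so there is $y\in F_N$ with $(f'-f)(y)=p^{m-n-1}$. Multiplying $y$ by a power of $x_1$, we may assume that $f(y)=0$. Take $\sigma\colon x_1\mapsto x_1y^{p^n}$. Then $f\sigma=f$. Moreover $f'\sigma-\omega_0f'$ vanishes on $x_1$ and takes values in $p^{m-1}C\le K$.
\item Let $r=0$. After changing the basis of $F_N$ and scaling $f'$, we may assume that $f$ is the coordinate function $x_1^*$, and that $f'$ is $x_2^*$ or $x_1^*+p^ax_2^*$ with $1\le a<m$. Take $\sigma\colon x_2\mapsto x_2^{\omega_0}$ in the first case, and $\sigma\colon x_1\mapsto x_1x_2^{p^{m-1-a}}$ in the second. Then $f\sigma=f$ and $f'\sigma=\omega_0f'$.
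\end{itemize}
In each case $\sigma$ is trivial on $V_f$ and $V_{f'}$. This proves (\ref{eq:claim}).

Thus $\End(Y_0)$ has rank one. Also $T_1(Y_0)\cong\chi^{-1}$, so $Y_0\cong X_0^\chi$. Let $j\ge1$, and suppose that $Y_i\cong X_i^\chi$ for $i<j$. We have $T_1(Y_j)=0$, since no surjection $\ZZ_p\to H_j$ has marking $u$. By (\ref{eq:claim}), $(Y_j)_\KK$ has two constituents. It shares one with $Y_{j-1}$ and none with $Y_{j-2}$. So it contains $L_{j-1}$ and not $L_{j-2}$, and Lemma \ref{lem:step} gives $Y_j\cong X_j^\chi$.

(b) Here $K=0$. By (\ref{eq:eta}), the image of $\eta_{H_j,u}i_j$ in $k[H_j^*\rtimes\Aut(H_j)]$ generates the module $\St_j$, respectively $W_j$. This image is a primitive idempotent because $Y_j$ is indecomposable. So the module is simple, and the corresponding simple functor is nonzero on $Y_j$.

(c) For a partition $\lambda$ of $j$, let $Y_\lambda$ be the image of $i_\lambda\eta_{E_j}$, the marking now being empty. By (\ref{eq:eta}) it has a unique indecomposable summand $X_\lambda$ of level $p^j$, and this summand corresponds to $S_{E_j,\rho_\lambda}$. Put $L_\lambda=L_{X_\lambda}$.

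Define classes $M_\lambda$ in the Grothendieck group of $\calP_\KK$ recursively by $[(Y_\lambda)_\KK]=\sum_{\mu\prec\lambda}M_\mu$. By (\ref{eq:rank}) and (\ref{eq:pieri}) they are orthonormal. By induction on $j$, the class $M_\lambda$ contains $L_\lambda$ once, and so equals $[L_\lambda]$. Hence
\[
(Y_\lambda)_\KK\cong\bigoplus_{\mu\prec\lambda}L_\mu.
\]

The root $X_0=X_0^1$ is the trivial group $X_\emptyset$. It is a summand of $Y_{(1)}$, since $T_1(Y_{(1)})$ is the trivial module. So $X_{(1)}$ has a single constituent and is not an edge. Next, $T_1(Y_\lambda)=0$ for $j\ge2$. The constituents of $Y_{(2)}$ are labelled by $(2),(1),\emptyset$, so Lemma \ref{lem:step} gives $X_1=X_{(2)}$.

For $j\ge2$, the constituents of $Y_{(2,1^{j-1})}$ are labelled by $(2,1^{j-1})$, $(2,1^{j-2})$, $(1^j)$ and $(1^{j-1})$. By induction they include $L_{j-1}$ and not $L_{j-2}$, so $X_j$ is a summand. Its level exceeds the level $p^j$ of $X_{j-1}$. Therefore $X_j=X_{(2,1^{j-1})}$.
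\end{proof}

\paragraph{Proof of Theorem A}
Part (a) was proved in \ref{sec:chains}. For (b), it remains to identify the block of an infinite chain. By Proposition \ref{prop:chains}(a), choose generators $\partial^+_j\colon X_j\to X_{j+1}$ and $\partial^-_j\colon X_{j+1}\to X_j$ whose two composites are $t\epsilon_{X_j}$. There are no nonzero morphisms between $X_i$ and $X_j$ when $|i-j|\ge2$, so $(\partial^+)^2=(\partial^-)^2=0$. Also
\[
\partial_0^-\partial_0^+=t\,\id_{X_0},\qquad\partial_j^-\partial_j^++\partial_{j-1}^+\partial_{j-1}^-=t\,\id_{X_j}\quad(j\ge1).
\]
Modulo $t$ these are the defining relations of $\calZ$. By Proposition \ref{prop:types}, the identities, the $\partial_j^\pm$ and the $\partial_j^-\partial_j^+$ with $j\ge1$ form bases of the morphism modules. The same elements span the path category modulo the relations, so there are no further relations. This proves (b).

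For $A=\ctimes$ we have $r=1$ and $\Omega=1$. So (c) follows from (b) and Theorem \ref{thm:list}(b).\hfill$\square$

\section{Decomposing $\calF_{p,k}^A$ when $\ell>0$}

In this section $\ell>0$, so there are infinitely many admissible integers. The main point is that central elements of the group algebras lift.

\begin{prop}\label{prop:lift}
Let $N$ be admissible, and let $\mathcal D$ be a full subcategory of $\calC$ with finitely many objects $G$, all satisfying $\Phi^c(G)=1$. For every $x\in Z(k\tPi_{N,c})$ there is a central element $(a_G)$ of $\mathcal D$ such that $T_N(a_G)$ is the action of $x$ on $T_N(G)$.
\end{prop}

\begin{proof}
Let $e$ be the order of $p$ modulo $\ell$. Choose $D=e\ell^b>N$ so large that $T_M$ is faithful on $\mathcal D$, where $M=N+D$. This $M$ is admissible. Put $Q=F_{M,c}$ and $\tPi=\tPi_{M,c}$. Write $V=Q/\Phi(Q)=V_0\oplus V_1$, where $V_0$ is spanned by the first $N$ generators and $V_1$ by the last $D$.

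A Sylow $\ell$-subgroup of $\GL(V_1)$ is irreducible, because the Sylow $\ell$-subgroup of $\FF_{p^D}^\times$ lies in no proper subfield. The kernel of $\Aut(F_{D,c})\to\GL(V_1)$ is a $p$-group, so we can lift this Sylow subgroup isomorphically to a group $R\le\Aut(F_{D,c})$. We regard $R$ as a subgroup of $\tPi$ that fixes $x_1,\dots,x_N$. Similarly we regard $\tPi_{N,c}$ as a subgroup that fixes the last $D$ generators. Let $\mathfrak N$ be the normalizer of $R$ in $\tPi$. It contains $\tPi_{N,c}$.

\emph{The only coset in $\tPi/\mathfrak N$ fixed by $R$ is $\mathfrak N$.} Suppose that $R$ normalizes a conjugate $R'$. Then $[V,R']$ is an $R$-submodule of dimension $D>M/2$. So it meets the simple module $V_1$, and hence equals it. The $\ell$-group $RR'$ is therefore trivial on $V/V_1$, and embeds in $\GL(V_1)$. As $R$ is a Sylow subgroup there, $R'=R$.

\emph{Construction of a central element.} Since $[V_1,R]=V_1$, the subgroup $[Q,R]$ is the normal closure of the last $D$ generators. So $Q/[Q,R]=F_{N,c}$, and we get a homomorphism $\mathfrak N\to\tPi_{N,c}\times\GL(V_1)$. Its kernel $W$ is trivial on $V_1$ and on $V/V_1$, so $W$ is a $p$-group. The image of $x$ is central in $k[\mathfrak N/W]$. Hence $y=x\cdot|W|^{-1}\sum_{w\in W}w$ is central in $k\mathfrak N$, and
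\[
z=\sum_{g\in[\tPi/\mathfrak N]}gyg^{-1}
\]
is central in $k\tPi$. Since $T_M$ is full and faithful on $\mathcal D$, there is a central element $(a_G)$ of $\mathcal D$ such that $T_M(a_G)$ is the action of $z$.

\emph{Passage to fixed points.} The module $T_M(G)$ has a permutation basis indexed by the conjugacy classes in $G^M$. A class has $p$-power size, so a class fixed by $R$ contains a homomorphism $Q\to G$ fixed by $R$. Such a homomorphism is trivial on $[Q,R]$. The fixed classes are thus exactly the classes in $G^N$.

For an endomorphism $B$ of $T_M(G)$, let $B_0$ be the submatrix indexed by the fixed classes. By (\ref{eq:T}), $T_M(a_G)_0=T_N(a_G)$. Conjugating $B$ by an element of $R$ does not change $B_0$. So the nontrivial $R$-orbits on $\tPi/\mathfrak N$ contribute multiples of $\ell$ to $z_0$, and $z_0=y_0$. Finally, $\mathfrak N$ permutes the fixed classes through $\tPi_{N,c}$, so $y_0$ is the action of $x$.
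\end{proof}

\begin{theorem}\label{thm:modular}
Let $N$ be admissible, and let $X,X'$ be indecomposable objects of $\calP_k$ with $T_N(X)\ne0$ and $T_N(X')\ne0$. Then $S_X$ and $S_{X'}$ lie in the same block of $\calF$ if and only if $T_N(X)$ and $T_N(X')$ lie in the same block of $\Pi_N$.
\end{theorem}

\begin{proof}
Suppose that the two modules lie in the same block of some $\Pi_{N,c}$. Then they are joined by a sequence of nonzero homomorphisms, in either direction, whose intermediate terms are indecomposable projective modules. By Corollary \ref{cor:T} and fullness, the sequence lifts to $\calP_k$.

Conversely, suppose that $X$ and $X'$ are joined by such a sequence of indecomposable objects of $\calP_k$. Choose $\mathcal D$ and $c$ as in Proposition \ref{prop:lift}, so that each of these objects is a summand of an object of $\mathcal D$. Let $x$ be the block idempotent of $T_N(X)$, and lift it to $(a_G)$. On each indecomposable summand, $(a_G)$ is a scalar plus a nilpotent endomorphism. The scalar is the same at both ends of a nonzero morphism. It is $1$ on $X$, hence also on $X'$. So $x$ does not annihilate $T_N(X')$.
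\end{proof}

\paragraph{Proof of Theorem B}
By Corollary \ref{cor:T}, every block of $\Pi_N$ contains a nonzero module $T_N(X)$ with $X$ indecomposable. Send that block to the block of $S_X$. By Theorem \ref{thm:modular} this map is well defined and injective. By Proposition \ref{prop:T} the kernel of $T_N$ decreases as $N$ grows, so the images increase. If $X$ is a summand of $G$, then $T_N(X)\ne0$ for all admissible $N\ge r+2\nu(G)$. So the images cover all blocks.\hfill$\square$

\medskip
In particular, suppose that two simple functors are both nonzero at $G$. Then the finite group $\Pi_{N,c}$ decides whether they lie in the same block, for any admissible $N\ge r+2\nu(G)$ and any $c\ge1$ with $\Phi^c(G)=1$.

\section{Arbitrary finite groups}\label{sec:all}

In this section $k$ is any field of characteristic zero and $A$ is any abelian group. The objects are all finite groups, or all finite solvable groups. Put
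\[
\widetilde e_H=\frac1{|H|}\sum_{X\le H}|X|\,\mu(X,H)\,\Ind_X^H\Res_X^H.
\]
This element commutes with all $\Tw_\lambda$ and $\Iso(\sigma)$. By \cite[Theorem 5.2.4]{B1} (see also \cite[Section 2]{CM}), we have $\Res^H_X\widetilde e_H=0$ and $\widetilde e_H\Ind_X^H=0$ for $X<H$. Moreover, for $M\unlhd H$,
\[
\Def^H_{H/M}\,\widetilde e_H\,\Inf_{H/M}^H=m_{H,M}\,\widetilde e_{H/M},\qquad m_{H,M}=\frac1{|H|}\sum_{XM=H}|X|\,\mu(X,H).
\]

\begin{lem}\label{lem:cover}
Every finite group $G\ne1$ is a quotient of a finite group $H$, by a characteristic solvable subgroup contained in $H'$, such that:
\begin{enumerate}
\item[(a)] every minimal normal subgroup $M$ of $H$ satisfies $[M,H]=M$ and $m_{H,M}=0$;
\item[(b)] every automorphism of $H$ induces an inner automorphism of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a prime $q>|G|$. Let $M_0$ be the augmentation ideal of $\FF_qG$, and put $G_1=M_0\rtimes G$. Let $\chi_1,\dots,\chi_n$ be the nontrivial irreducible characters of $G_1$. Choose distinct primes $q_i\equiv1\bmod|G_1|$, and let $M_i$ be the simple $\FF_{q_i}G_1$-module with Brauer character $\chi_i$. Put
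\[
H=(M_1\times\dots\times M_n)\rtimes G_1.
\]
No $M_i$, for $i\ge0$, has a trivial quotient. So the kernel of $H\to G$ lies in $H'$. It is a solvable normal Hall subgroup, hence characteristic.

(a) The group $G_1$ acts faithfully on $M_1\times\dots\times M_n$. So the minimal normal subgroups of $H$ are $M_1,\dots,M_n$. Each is a Sylow subgroup. The proper subgroups $X$ with $XM_i=H$ are the complements of $M_i$. They are maximal, conjugate and self-normalizing, so there are $|M_i|$ of them. Hence $m_{H,M_i}=1-|M_i|/|M_i|=0$.

(b) An automorphism of $H$ stabilizes $M_1,\dots,M_n$. So it induces an automorphism $\sigma$ of $G_1$ that fixes every $\chi_i$, and therefore every conjugacy class. Thus $M_0=\bigcup_{g\in G}\ker(\sigma|_{M_0}-g)$. Since $q>|G|$, one of these subspaces is all of $M_0$. As $G$ is faithful on $M_0$, the map $\sigma$ induces conjugation by the corresponding $g$ on $G$.
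\end{proof}

\paragraph{Proof of Theorem C}
The functor category has the same center as the fibered biset category. Let $(z_G)$ be a central element. After subtracting a scalar, we may assume that $z_1=0$. We prove that $z_G=0$ by induction on $|G|$. Since $\id_G-\widetilde e_G$ is a sum of morphisms factoring through proper subgroups, the inductive hypothesis gives $z_G=\widetilde e_Gz_G$.

Take $H$ as in Lemma \ref{lem:cover}. It is solvable if $G$ is. Put $y=\widetilde e_H\Inf_G^H$, and let $[U,\phi]$ be a basis element of $\End(H)$. There are three cases.
\begin{itemize}
\item If $p_2(U)\ne H$, then $[U,\phi]$ factors on the right through a proper restriction. So $[U,\phi]y=0$.
\item If $p_2(U)=H$ and $k_2(U)\ne1$, then $k_2(U)$ contains a minimal normal subgroup $M$. The character $\phi_2$ is $H$-invariant, so it is trivial on $M=[M,H]$. Hence $[U,\phi]$ factors on the right through $\Def^H_{H/M}$. Since $M$ lies in the kernel of $H\to G$ and $m_{H,M}=0$, we get $[U,\phi]y=0$.
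\item Otherwise $[U,\phi]=\Tw_\lambda\Iso(\sigma)$, where $\sigma\in\Aut(H)$ and $\lambda\in H^*=G^*$. Then $[U,\phi]y=y\Tw_\lambda$, by Lemma \ref{lem:cover}(b).
\end{itemize}
Therefore $yz_G=z_Hy=yw$, for some linear combination $w$ of the twists of $G$.

Let $x\in\End(G)$, and let $[U,\phi]$ be a basis element with $p_1(U)=G$. Its coefficient in $x$ equals the coefficient of $\Inf_G^H[U,\phi]$ in $yx$. So if $yx=0$, then $x$ involves only basis elements with $p_1(U)\ne G$, and $\widetilde e_Gx=0$. Applying this to $x=z_G-w$ gives $z_G=\widetilde e_Gw$.

Finally, $\widetilde e_Gw\,\Inf_1^G=z_G\Inf_1^G=\Inf_1^Gz_1=0$. The coefficient of $[G\times1,\lambda]$ in the left side is the coefficient of $\Tw_\lambda$ in $w$. So $w=0$, and $z_G=0$.\hfill$\square$

\section{Applications}

We return to $p$-groups and to the hypotheses of Theorems A and B. First we compare the blocks with the factors in (\ref{eq:CM}).

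\begin{coro}
Let $A=\ctimes$.
\begin{enumerate}
\item[(a)] If $\ell=0$, then every factor $\widehat c_M\calF$ is a product of infinitely many blocks. It is semisimple if and only if $M\ne1$.
\item[(b)] If $\ell>0$, then $\widehat c_1\calF$ is a product of infinitely many blocks.
\end{enumerate}
\end{coro}

\begin{proof}
(a) By \cite[Theorem 5.13]{CM}, the functor $S_{G,V}$ lies in $\widehat c_M\calF$, where $M$ is the atoric part of $G$. So the only non-semisimple block lies in $\widehat c_1\calF$. For $j\ge2$, each functor $S_{M\times E_j,k}$ forms a block of $\widehat c_M\calF$ by itself.

(b) Let $N$ be admissible. The group $\Pi_{N,1}$ is an extension of $\GL_{N-1}(\FF_p)$ by a $p$-group, so every block of $\GL_{N-1}(\FF_p)$ is a block of $\Pi_{N,1}$. By Corollary \ref{cor:T} it contains $T_N(X)$ for a summand $X$ of $E_N$. By its definition, $\widehat c_1$ is the identity on elementary abelian groups. So Theorem B embeds the set of $\ell$-blocks of $\GL_{N-1}(\FF_p)$ in the set of blocks of $\widehat c_1\calF$. The former set is at least as large as the set of semisimple $\ell'$-classes \cite{BM}, whose size is unbounded in $N$.
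\end{proof}

The remaining consequences are read off from the quiver and relations of $\calZ$.

\begin{coro}
Let $\ell=0$.
\begin{enumerate}
\item[(a)] For simple functors $S$ and $S'$, the space $\mathrm{Ext}^1_\calF(S,S')$ is zero unless $r\le1$ and $\{S,S'\}=\{S_j^\chi,S_{j+1}^\chi\}$ for some $\chi$ and $j$. In that case it has dimension one.
\item[(b)] Every indecomposable projective functor has at most four composition factors.
\item[(c)] For every finite $p$-group $G$, the radical of the fibered double Burnside algebra $B_k^A(G,G)$ has cube zero. If $r\ge2$, this algebra is semisimple.
\end{enumerate}
\end{coro}

\end{document}
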